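# A two-thirds law for random And/Or circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large uniformly random And/Or trees induce a well-studied limiting distribution on Boolean functions. We solve the corresponding problem for circuits, in which gates may be shared. The limiting distribution exists and is obtained by cutting the limit of a Pólya-type urn at a uniform threshold. On $k$ variables, its entropy and its mean circuit complexity are both $2^{(2/3+o(1))k}$. In particular, there is no Shannon effect. The proofs read a circuit in postorder as a stack program.

*2020 Mathematics subject classification*: 60C05; 05A16; 68Q06.

*Keywords*: Random circuits; And/Or trees; Shannon effect; Urn processes.

## 1. Introduction

An *And/Or tree* on $k$ variables is a plane binary tree whose internal vertices carry $\wedge$ or $\vee$ and whose leaves carry literals. It computes a Boolean function on $X:=\{0,1\}^k$. Lefmann and Savický [13] proved that the function computed by a uniformly random And/Or tree has a limiting distribution as the size grows, and Woods [18] proved a similar result for other trees. Following the bounds in [3, 13], Kozik [12] showed that a fixed function $f$ of formula size $L(f)$ has limiting probability
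$$\Theta\big(k^{-L(f)-1}\big)\qquad(k\to\infty),\tag{1.1}$$
where the constant functions have formula size $0$. A uniformly random function has nearly maximal complexity [16, 17], which is known as the *Shannon effect*. Genitrini, Gittenberger and Mailler [9] showed that And/Or trees do not have this effect. See [7] for a survey.

Broutin and Mailler [2] unified many tree models through their local limits. In [2, Section 2.4] they point to circuits, that is, acyclic digraphs with a single output, as a further representation to consider. Their method requires independently labeled leaves, and sharing destroys this independence. Even counting the underlying digraphs, called relaxed binary trees by Genitrini, Gittenberger, Kauers and Wallner [8], is delicate: Elvey Price, Fang and Wallner [4] found a stretched exponential in their number. Other models with sharing have been studied, such as layered machines [15] and recursive dags [1]. We know of no earlier result on the function computed by a large uniformly random circuit.

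**Definition 1.1.** A *circuit of size $s$* is an acyclic digraph whose nodes are the $2k$ literals and $s$ gates. Each gate has a label $\wedge$ or $\vee$ and an ordered pair of arguments, which are literals or gates and may coincide. Exactly one gate, the *output*, is an argument of no gate. Circuits are counted up to renaming the gates. We write $\operatorname{size}(f)$ for the least size of a circuit computing $f$.

**Theorem 1.2.** *Fix $k\ge1$. As $s\to\infty$, the function computed by a uniformly random circuit of size $s$ converges in distribution to*
$$\mathbf f(x)=\mathbf 1[p(x)>U],\tag{1.2}$$
*where $p:X\to[0,1]$ is the random function constructed in Section 2.3 and $U$ is an independent uniform point of $[0,1]$. Every Boolean function has positive limiting probability.*

Our main result determines the complexity of $\mathbf f$ and its Shannon entropy $H(\mathbf f)$.

**Theorem 1.3.** *As $k\to\infty$,*
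$$\mathbb E\operatorname{size}(\mathbf f)=2^{(2/3+o(1))k}\qquad\text{and}\qquad H(\mathbf f)=2^{(2/3+o(1))k}.$$
*Moreover, for large $k$:*

1. *$\mathbb E\operatorname{size}(\mathbf f)=O(k^22^{2k/3})$;*
2. *for each fixed $\eta>0$, we have $\operatorname{size}(\mathbf f)\ge2^{(2/3-\eta)k}$ with probability at least $2^{-\eta k}$;*
3. *$\mathbb P(\mathbf f\equiv1)=\mathbb P(\mathbf f\equiv0)$ is bounded away from $0$ and from $1/2$.*

These results can be compared with the tree models as follows.

- The maximal circuit size has order $2^k/k$ [17], so part 1 rules out the Shannon effect, even though the mean complexity is exponential.
- The constant functions keep a positive proportion of the mass, in contrast with (1.1).
- Fournier, Gardy and Genitrini [6] obtained limits supported on linear threshold functions for balanced trees. In (1.2) the function $p$ is random and nonlinear, and the support is everything.

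The hard functions in part 2 are only shown to have probability $2^{-o(k)}$. We do not determine the complexity of a typical nonconstant value of $\mathbf f$.

**Outline.** Section 2 encodes circuits as stack programs and proves Theorem 1.2. Section 3 proves Theorem 1.3. Logarithms are natural, and $c,C$ denote positive constants that may change from line to line.

## 2. A proof of Theorem 1.2

### 2.1. Circuits as stack programs

A *program* acts on an *urn*, which initially holds the literals $v_1,\dots,v_{2k}$, and on an initially empty stack. It has two kinds of letters.

- $\mathsf P$ carries a *pointer* to a node of the urn, and pushes that node.
- $\mathsf G$ carries a label. It pops two entries, applies the label to them, appends the new gate to the urn, and pushes it. The stack must have height at least two.

The *shape* of a program is its word in $\{\mathsf P,\mathsf G\}$. Let $b_i$ be the number of letters $\mathsf G$ before the $i$th $\mathsf P$. The stack operations give each gate a binary *tree* whose leaves are pointers. A gate is a *cherry* if both its children in this tree are pointers.

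The following encoding is the spine-and-pointer description of [4, 8]. We read it as a sequence of stack operations, as Lin, Liu and Liu [14] do with the edge postorder of binary networks.

**Lemma 2.1.** *Circuits of size $s$ are in bijection with programs having $s+1$ letters $\mathsf P$ and $s$ letters $\mathsf G$. For a uniformly random circuit, the probability of a shape is proportional to $\prod_i(2k+b_i)$. Given the shape, all pointers and labels are independent and uniform.*

*Proof.* Search depth first from the output, taking left arguments first. Write $\mathsf P$ on meeting a literal or a visited gate, and write $\mathsf G$ on finishing a gate. By acyclicity, a gate met for a second time is already finished, so this is a program. Running it rebuilds the circuit. Conversely, every pointer of a program refers to an earlier node, so the search of the resulting circuit reproduces the program letter by letter. The $i$th pointer has $2k+b_i$ possible values. ∎

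For example, the circuit $g_1=x_1\wedge x_2$, $g_2=g_1\vee\bar x_1$, $g_3=g_2\wedge g_1$ has the program $\mathsf P_{x_1}\mathsf P_{x_2}\mathsf G_\wedge\mathsf P_{\bar x_1}\mathsf G_\vee\mathsf P_{g_1}\mathsf G_\wedge$.

We identify nodes with the functions they compute. *Time $n$* is the moment just after the $n$th node $v_n$ enters the urn, and $\mathcal F_n$ consists of the whole shape together with all choices made up to then. Let $\mu_n$ be the uniform measure on $v_1,\dots,v_n$. For $x,y\in X$, put
$$p_n(x)=\mu_n(v(x)),\qquad \Delta_n=p_n(x)-p_n(y),\qquad d_n=\mu_n(v(x)\ne v(y)).$$

### 2.2. The limiting shape

Given $n,L,m$, call a gate among $v_{n+1},\dots,v_{n+L}$ *short* if its tree has at most $m$ gates and all its pointers are drawn after time $n$. An infinite shape is *regular from $n_0$* if the following hold for all $n\ge n_0$, with a suitable absolute constant $C_0$.

- **(R1)** While the urn has $n$ nodes, the stack has height at most $\sqrt n\log n$.
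- **(R2)** For $n^{0.9}\le L\le n$ and $1\le m\le n^{0.1}$, at least $L/20$ of $v_{n+1},\dots,v_{n+L}$ are cherries, and all but $C_0Lm^{-1/3}$ are short.

**Lemma 2.2.** *As $s\to\infty$, the shape converges in distribution, letter by letter, to an infinite shape. For $n_0\ge2k$, the limit is regular from $n_0$ with probability at least $1-Ce^{-c\log^2n_0}$.*

*Proof.* The sequences $(b_i)$ of size $s$ form a distributive lattice under the coordinatewise order. The weight $\prod(2k+b_i)$ is increasing and log-modular. By the FKG inequality [5], increasing functions are therefore positively correlated, under both the weighted and the uniform measure.

A shape of size $s+1$ conditioned on the increasing event $b_{s+2}=s$ is a random shape of size $s$ followed by $\mathsf{PG}$. So each $(b_1,\dots,b_j)$ decreases stochastically in $s$. It takes finitely many values, and hence converges.

After its first letter, a shape is a Dyck path of length $2s$. By FKG, its height at any step is stochastically smaller than under the uniform measure. A uniform Dyck path has height $h$ at step $t$ with probability at most $C(h+1)e^{-h^2/(2t)}$. Indeed, for $t\le s$ there are at most $2^te^{-h^2/(2t)}$ beginnings and, by the ballot formula, $O((h+1)2^{2s-t}s^{-3/2})$ endings. The case $t>s$ follows by symmetry. An urn of size $n$ with a stack of height $h$ occurs after $2(n-2k)+h$ letters, so summing over $n$ and $h$ gives (R1).

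For (R2), condition on the word outside the segment between times $n$ and $n+L$. Assume that the heights at both ends are at most $h^*=\sqrt{2n}\log 2n$, and let $\ell=2L+O(h^*)$ be the length of the segment. If the $i$th pointer raises the stack to height $h$, its weight is $2k+i-h$. Thus every segment staying below $2h^*$ has at least $e^{-Ch^*}$ times the largest possible weight. There are at least $2^\ell e^{-Ch^*}$ such segments: go straight to height $1$, follow a Dyck path of height less than $h^*$, climb, and end with $\mathsf G$. So every segment has conditional probability at most $2^{-\ell}e^{Ch^*}$. It therefore suffices to show that (R2) fails with probability $O(e^{-cn^{0.7}})$ for $\ell$ fair coin flips.

Each disjoint triple of letters is $\mathsf{PPG}$ with probability $1/8$, so the count of cherries fails with probability at most $e^{-cL}$. Next cut the word into blocks of $2m$ letters. If the tree of a gate begins in the gate's own block, the gate is short. Otherwise the height after the gate is a weak running minimum of the block. A simple random walk has $O(\sqrt m)$ such minima in $2m$ steps on average. By Hoeffding's inequality, the total exceeds $C_0Lm^{-1/3}$ with probability at most $\exp(-cLm^{-5/3})\le e^{-cn^{0.7}}$.

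Summing over $n,L,m$ and letting $s\to\infty$ completes the proof. ∎

The *infinite program* has this limiting shape, with independent uniform pointers and labels.

### 2.3. Averaging over labels and finishing the proof of Theorem 1.2

For a real function $\varphi$ of Boolean functions and a gate $g$ with arguments $a,b$, put
$$\operatorname{def}_\varphi(g)=\tfrac12\big(\varphi(a)+\varphi(b)-\varphi(a\wedge b)-\varphi(a\vee b)\big).$$
Call $\varphi$ *submodular* if this is always nonnegative. It vanishes for $\varphi(v)=v(x)$. For $\varphi(v)=|v(x)-v(y)|$, it equals $1$ if $a$ and $b$ separate $x,y$ in opposite directions, and $0$ otherwise. The function $v(x)(1-v(y))$ is also submodular.

**Lemma 2.3.** *Fix the shape and a time $n'$. Consider an earlier stage, with urn $v_1,\dots,v_n$ and stack $a_1,\dots,a_h$. There are coefficients, independent of $\varphi$ and of the pointers and labels, such that*
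$$0\le\beta_j\le\alpha,\qquad n\alpha+\sum_j\beta_j=1,\qquad \omega_g\ge1/n',$$
*and, conditionally on this stage,*
$$\mathbb E\,\mu_{n'}(\varphi)=\alpha\sum_{i\le n}\varphi(v_i)+\sum_j\beta_j\varphi(a_j)-\sum_g\omega_g\,\mathbb E\operatorname{def}_\varphi(g).\tag{2.1}$$
*The last sum is over the gates still to be created up to time $n'$.*

*Proof.* Work backwards from $\alpha=1/n'$ and $\beta_j=0$. Let $\beta$ be the coefficient of the top stack entry. Going back through $\mathsf P$ adds $\beta/n$ to $\alpha$. Going back through $\mathsf G$ gives each argument the coefficient $(\alpha+\beta)/2$, and gives $\omega_g=\alpha+\beta$. Both steps preserve the constraints, and $\alpha$ never decreases. ∎

It follows that $(1-h/n)/n\le\alpha\le1/n$. Also, if $0\le\varphi\le1$, the first two terms of (2.1) add up to within $h/n$ of $\mu_n(\varphi)$.

The Doob martingale of $p_{n'}(x)$ has the increments
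$$\beta\,\big(v(x)-p_n(x)\big)\ \text{ at }\mathsf P,\qquad\pm\tfrac12(\alpha+\beta)\,|a(x)-b(x)|\ \text{ at }\mathsf G,\tag{2.2}$$
where $v$ is the node pushed and $n$ is the current size of the urn. They are at most $1/n$ in absolute value. If the shape is regular from $n$, their squares after time $n$ sum to $O(1/n)$, and Azuma's inequality gives
$$\mathbb P\Big(|p_{n'}(x)-p_n(x)|>\frac{\lambda+\log n}{\sqrt n}\ \Big|\ \mathcal F_n\Big)\le2e^{-c\lambda^2}\qquad(n'\ge n).\tag{2.3}$$
Hence $p_n$ converges in probability to a limit $p$, and (2.3) also holds with $p$ in place of $p_{n'}$.

**Proof of Theorem 1.2.** Fix $x,y$. Let $D_n$ and $D_n'$ be the $\mu_n$-masses of the nodes taking the values $(1,0)$ and $(0,1)$ at $(x,y)$. Given $\mathcal F_n$, each cherry created between times $n$ and $2n$ has arguments of opposite directions with probability at least $D_nD_n'/2$. For a shape regular from $n$, (2.1) gives
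$$\mathbb E[d_{2n}\mid\mathcal F_n]\le d_n+\frac{\log n}{\sqrt n}-\frac{D_nD_n'}{80}.$$
Summing shows that $D_nD_n'\to0$ in probability along the powers of two. Since $D_n-D_n'=\Delta_n$, we get $D_n-\max(\Delta_n,0)\to0$ along them.

Now take a circuit of size $s$, and let $\nu$ be the law of its output given $\mathcal F_n$. Let $h$ be the height of the stack at time $n$. Let $\pi$ be the sum of $2^{-\text{depth}}$ over the entries of that stack, with depths taken in the tree of the output. For submodular $\varphi$ with values in $[0,1]$, average over the labels from the output downwards and apply (2.1) to each pointer drawn after time $n$. This gives
$$\nu(\varphi)\le\mu_n(\varphi)+h/n+\pi.\tag{2.4}$$

We claim that $\pi\to0$ in probability as $s\to\infty$. Let $s_1$ be the number of gates in the left subtree of the output. If $s_1<R$, the height is at least two from letter $2R$ through letter $2s$. Moving the last $\mathsf G$ to just after letter $2R$ is then an injection into the set of shapes. It multiplies the weight by at least $\prod_{i=2R+1}^{s+1}(1+1/(2k+i))$, which tends to infinity. Hence $s_1\to\infty$ in probability. Given $s_1$, the left subtree is a random shape of size $s_1$, so the argument can be iterated. For each fixed $j$, the vertex at depth $j$ on the leftmost branch is thus created after time $n$ with probability tending to one. In that case $\pi\le2^{-j}$, which proves the claim.

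Apply (2.4) to $v(x)$, $1-v(x)$ and $v(x)(1-v(y))$. Let $s\to\infty$, and then let $n\to\infty$ along the powers of two. Up to errors tending to zero in probability,
$$\nu(v(x))=p_n(x),\qquad\nu\big(v(x)=1,\ v(y)=0\big)\le\max\big(p_n(x)-p_n(y),0\big).$$
A measure satisfying these conditions exactly is carried by the upper level sets of $p_n$, so it is the law of $\mathbf 1[p_n>U]$. By compactness, $\nu$ is asymptotically that law. Taking expectations proves (1.2).

Finally, fix $f$ and a shape that is regular from some point on. Use successive cherries to compute $f$, and then direct all later pointers to the resulting node. By (R2), $p_n\to f$ along these choices, and each finite initial segment of them has positive probability. By (2.3), $\max_x|p(x)-f(x)|<1/3$ with positive probability. In that case $\mathbf f=f$ whenever $1/3<U<2/3$. ∎

## 3. A proof of Theorem 1.3

### 3.1. The upper bounds

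Take $n=\lceil2^{2k/3}\rceil$. By Lemma 2.2 and (2.3), we have $\max_x|p(x)-p_n(x)|\le2k/\sqrt n$, except with probability $O(2^{-k})$. Every function has size $O(k2^k)$, so the exceptional event contributes $O(k)$ to the mean.

The function $\mathbf 1[p_n>U]$ has size $O(n)$. Indeed, a threshold of $n$ bits needs $O(n)$ gates, and negations can be moved to the literals by doubling the size [17]. Outside the exceptional event, this function differs from $\mathbf f$ at $O(k2^k/\sqrt n)$ points on average over $U$. Each point can be corrected with $O(k)$ gates. This proves part 1.

A function $f$ has a prefix-free description with $O(k(1+\operatorname{size}(f)))$ bits. Hence $H(\mathbf f)=O(k^32^{2k/3})$.

### 3.2. Uniform estimates and the constant functions

From now on we fix a shape that is regular from $2k$, which has probability $1-o(1)$. All estimates are uniform over such shapes, and "whp" means with probability $1-o(1)$ as $k\to\infty$.

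Call a short gate *clean* if all the pointers in its tree hit $v_1,\dots,v_n$. We use the following facts, conditionally on $\mathcal F_n$.

- A short gate is clean with probability at least $1-(m+1)L/n$. A cherry is clean with probability at least $1/4$.
- Given that it is clean, a gate is distributed as its tree with random labels and independent leaves of law $\mu_n$.
- The number of clean gates whose function has a given property is a sum of independent terms, one for each maximal short tree. Each term is at most the number of gates in that tree.

Let $T$ be a tree with subtrees $T',T''$, labeled in this random way. Write $d_T$ for the probability that it separates $x$ and $y$, and put $e_T=1-d_T$. The mean values at $x$ and $y$ do not depend on $T$. So $T'$ and $T''$ separate $x,y$ in opposite directions with probability $(d_{T'}d_{T''}-\Delta_n^2)/2$, which lies in $[0,d_{T'}d_{T''}]$. Subtracting this from $(d_{T'}+d_{T''})/2$ gives $d_T$. Consequently, if $T$ has at most $m$ gates,
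$$e_T=\tfrac12\big(1+e_{T'}e_{T''}-\Delta_n^2\big),\qquad d_n-md_n^2\le d_T\le d_n.\tag{3.1}$$
Two-point recursions of this kind are used for trees in [2, 6].

**Lemma 3.1.** *Fix $0<\kappa<1$ and $0<\theta\le1/2$. There is $c>0$ such that whp, for all $2k\le n\le2^k$ and all $x,y$ at Hamming distance at least $\theta k$, each of $p_n(x)$, $1-p_n(x)$ and $d_n$ is at least $c(k/n)^\kappa$.*

*Proof.* Write the quantity as $\mu_n(\varphi)$. The literals alone give $n\mu_n(\varphi)\ge2\theta k$. Fix a large constant $m$, and split time into epochs $(n,n+L]$ with $L=\lceil n/m^2\rceil$.

Suppose that $\mu_n(\varphi)\le m^{-2}$ at the start of an epoch. By (R2) and (3.1), the expected number of clean gates with $\varphi=1$ is at least
$$(1-C_0m^{-1/3}-3/m)\,L\mu_n(\varphi)\ge(1-\kappa/2)\,L\mu_n(\varphi).$$
By Chernoff's bound, the number is at least $(1-\kappa)L\mu_n(\varphi)$, except with conditional probability $e^{-c'k}$. Say that the epoch *fails* in the exceptional case. If it does not fail, then
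$$\mu_{n+L}(\varphi)\ge\mu_n(\varphi)\Big(1-\frac{\kappa L}{n+L}\Big)\ge\mu_n(\varphi)\Big(\frac n{n+L}\Big)^\kappa.$$

There are $O(k)$ epochs. So for a suitable constant $R$, more than $R$ of them fail with probability at most $8^{-k}$. Within any epoch, $\mu_n(\varphi)$ drops by a factor of at most two. The bound follows by starting from the last epoch that begins above $m^{-2}$, or from time $2k$ if there is none. There are $O(4^k)$ choices of $\varphi$, so a union bound completes the proof. ∎

Apply the lemma with $\kappa=1/4$ at $n=tk$, where $t$ is a large constant. Then apply (2.3) with $\lambda=C\sqrt k$, which gives an error $O(t^{-1/2})$. We obtain an absolute constant $c_1>0$ such that, for any given $n'\ge tk$, whp
$$c_1\le p_{n'}(x),\ p(x)\le1-c_1\qquad\text{for all }x.\tag{3.2}$$

**Proof of part 3.** The two probabilities agree by De Morgan's laws. They equal $\mathbb E\min p$, so (3.2) gives the lower bound.

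For the upper bound, condition on the pointers drawn up to time $4k$ and average over everything else. By (2.1), the mean of $p_{n'}(x)$ is $\frac12+\sum_iw_i(\lambda_i(x)-\frac12)$. Here $i$ runs over the pointers that hit a literal $\lambda_i$, and the weights $w_i\ge0$ do not depend on which literals are hit.

At least $2k$ pointers are arguments of $v_{2k+1},\dots,v_{4k}$, and any of these that hits a literal has $w_i\ge1/(16k)$. Each variable is hit by one of them with probability at least $1/2$. The signs of the literals are independent, and $\mathbb E|\sum\pm w_i|\ge\max w_i$. Minimizing over each variable separately and using Jensen's inequality gives $\mathbb E\min p_{n'}\le\frac12-\frac1{64}$. Now let $n'\to\infty$. ∎

### 3.3. The lower bounds

Fix $0<\gamma<1/100$, and put $q=2400/\gamma$ and $\kappa=1/(4q)$. Choose greedily a set $B\subseteq X$ with $|B|\ge2^{(1-\gamma)k}$ and mutual distances at least $\theta k$, where $\theta=\theta(\gamma)>0$. Define
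$$n_0=\lceil k^q\rceil,\qquad n_{i+1}=n_i+\lceil n_i^{0.9}\rceil,$$
and let $N$ be the first $n_i$ with $n_i\ge|B|^{2/3}$. Put $\delta_n=10k/\sqrt n$ and $\delta=\delta_N$. By (2.3) and Lemma 3.1, whp
$$|p_{n'}(x)-p_n(x)|\le\delta_n/5\quad\text{and}\quad d_n\ge n^{-\kappa}\tag{3.3}$$
for all $2k\le n\le n'\le2^k$ and all distinct $x,y\in B$.

A *window* is an interval $W=[j\delta,(j+1)\delta)$ with $j\in\mathbb Z$. Put $A_W=\{x\in B:p_N(x)\in W\}$. Under (3.3), two points of $A_W$ satisfy $|\Delta_n|\le2\delta_n$ for all $n\le N$.

The lower bounds rest on two results. The first says that $B$ is spread over many windows.

**Theorem 3.2.** *Whp, $\sum_W|A_W|^2\le|B|^2N^{-1/2+\gamma}$.*

The second says that the urn can single out each point of a window.

**Theorem 3.3.** *There is a deterministic $N^*\in[N,kN]$ such that the following holds whp. For every $W$ and every $x\in A_W$, there is a real function $\ell_x$ on the first $N^*$ nodes with*
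$$\mu_{N^*}(\ell_x)=0,\qquad\mu_{N^*}(\ell_x^2)\le N^\gamma,$$
*for which $\sigma_x(y):=\mu_{N^*}(\ell_x\cdot v(y))$ satisfies $\sigma_x(x)=1$ and $|\sigma_x(y)|\le N^{-1/4+3\gamma}$ for all $y\in A_W\setminus\{x\}$.*

We first deduce the main theorem from these. Write $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_*$ for the sum of the singular values.

**Proof of Theorem 1.3.** Only part 2 and the lower bound on $H(\mathbf f)$ remain. Condition on $\mathcal F_{N^*}$. Assume the conclusions of Theorems 3.2 and 3.3, the bounds (3.2) for $p_N$, and $|p_{N^*}-p_N|\le\delta/5$ on $B$.

Put $M=\lfloor N^{1-13\gamma}\rfloor$. The windows with fewer than $M$ points contain at most $|B|/2$ points altogether. By Cauchy–Schwarz, at least $N^{1/2-\gamma}/4$ windows have $M$ or more points. Let $W^+\subseteq[0,1]$ be the interval of length $3\delta$ with the same center as $W$. Among these windows we can choose some whose intervals $W^+$ are disjoint and have total length at least $N^{-\gamma}$.

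Fix a chosen window $W$ and a set $A\subseteq A_W$ of size $M$. Let $\mathcal G$ be generated by $\mathcal F_{N^*}$ and the pointers drawn up to time $2N^*$. Whp there are $J\ge N^*/100$ clean cherries between times $N^*$ and $2N^*$. Their arguments $a_i,b_i$ are independent with law $\mu_{N^*}$. The $i$th of them computes $(a_i+b_i+\varepsilon_iz_i)/2$, where
$$z_i=|a_i-b_i|=a_i+b_i-2a_ib_i,$$
and the labels $\varepsilon_i=\pm1$ are independent of $\mathcal G$.

*Step 1: many large singular values.* Let $Z$ be the $A\times J$ matrix $(z_i(x))$. Let $Y$ be the $J\times A$ matrix with entries $-\ell_x(a_i)\ell_x(b_i)/(2J)$. The $(y,x)$ entry of $ZY$ has mean $\sigma_x(y)^2$ and variance at most $N^{2\gamma}/J$. Hence
$$\mathbb E\|ZY-I\|_F^2\le M^2\big(N^{-1+12\gamma}+N^{2\gamma}/J\big)=o(M),\qquad\mathbb E\|Y\|_F^2\le\frac{MN^{2\gamma}}{4J}.$$
With probability at least $3/4-o(1)$, we therefore have $\|ZY-I\|_F\le\sqrt M/2$ and $\|Y\|_F\le N^\gamma\sqrt{M/J}$.

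In that case, suppose that $Z$ has $r$ singular values exceeding $\sqrt J/(4N^\gamma)$, and let $Z_1$ be the corresponding part of its singular value decomposition. Since $Z_1Y$ has rank at most $r$,
$$\sqrt{M-r}\le\|I-Z_1Y\|_F\le\sqrt M/2+\sqrt M/4.$$
Thus $r\ge7M/16$, and
$$\|Z\|_*\ge M\sqrt J/(10N^\gamma).\tag{3.4}$$

*Step 2: the effect of one label.* Averaging over its label replaces a gate by the mean of its arguments. So for every node $v$ existing at time $2N^*$, the quantity $\mathbb E[\varepsilon_iv(x)\mid\mathcal G]$ is a nonnegative multiple of $z_i(x)$, with a factor independent of $x$. For the $i$th cherry itself the factor is $1/2$. Applying (2.1) at time $2N^*$ and letting $n'\to\infty$ gives
$$\mathbb E[\varepsilon_ip(x)\mid\mathcal G]=t_iz_i(x),\qquad t_i\ge1/(8N^*),$$
where $t_i$ does not depend on $x$.

Now condition also on $U\in W^+$. If $p(x)\in W^+$, the average of $\mathbf f(x)$ over $U$ is $(p(x)-\inf W^+)/(3\delta)$. By (2.3) and Markov's inequality, whp $\mathcal G$ is such that $\mathbb P(p(x)\notin W^+\mid\mathcal G)\le e^{-ck^2}$ for all $x\in A$. The $A\times J$ matrix
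$$R=\big(\mathbb E[\varepsilon_i\mathbf f(x)\mid\mathcal G,\ U\in W^+]\big)$$
then equals $Z\operatorname{diag}(t_i)/(3\delta)$, up to entries of order $e^{-ck^2}/\delta$. By (3.4), for a set of outcomes of $\mathcal G$ of probability at least $1/2$,
$$\|R\|_*\ge\frac{cM}{\delta\sqrt{N^*}N^\gamma}\ge\frac{cM}{k^{3/2}N^\gamma}.\tag{3.5}$$

*Step 3: entropy.* We argue as in the entropic proof of Chang's inequality [11]. Keep the conditioning of Step 2, and let $\mathbf g\in\{0,1\}^A$ be the restriction of $\mathbf f$. Put $\mathbf m=(\mathbb E[\varepsilon_i\mid\mathbf g])_i$. Independence of the labels and Pinsker's inequality give
$$H(\mathbf g)\ge\sum_iI(\mathbf g;\varepsilon_i)\ge\tfrac12\mathbb E\|\mathbf m\|_2^2.$$
Since $R=\mathbb E[\mathbf g\mathbf m^{\mathsf T}]$, we have $\|R\|_*\le\sqrt M\,\mathbb E\|\mathbf m\|_2\le\sqrt{2MH(\mathbf g)}$. By (3.5), $H(\mathbf g)\ge MN^{-3\gamma}$.

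Put $S=N^{1-17\gamma}$. There are $e^{O(kS)}$ functions of size at most $S$, so under the same conditioning
$$H(\mathbf g)\le O(kS)+M\,\mathbb P(\operatorname{size}(\mathbf f)>S).$$
The conditional probability on the right is therefore at least $N^{-3\gamma}/2$.

Now sum over the chosen windows and remove the conditioning, which cannot decrease entropy. We obtain
$$H(\mathbf f)\ge cN^{1-17\gamma},\qquad\mathbb P\big(\operatorname{size}(\mathbf f)>N^{1-17\gamma}\big)\ge cN^{-4\gamma}.$$
Since $2^{2(1-\gamma)k/3}\le N\le2^k$ and $\gamma$ is arbitrarily small, the theorem follows. ∎

### 3.4. Spreading of the values and the proof of Theorem 3.2

We use the following theorem of Heyde and Brown [10]. Let $X_j$ be martingale differences, let $V$ be the sum of their conditional variances, and put $\bar V=\mathbb EV$. Then the Kolmogorov distance between $\sum X_j/\sqrt{\bar V}$ and the standard normal law is at most
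$$C\Big(\frac{\sum\mathbb EX_j^4+\operatorname{Var}V}{\bar V^2}\Big)^{1/5}.\tag{3.6}$$

Fix distinct $x,y\in B$. Let $\mathcal A_n$ be the event that $|\Delta_n|\le2\delta_n$ and $d_n\ge n^{-\kappa}$.

**Lemma 3.4.** *Let $n\ge k^{10}$ and $2n\le n'\le n^{1.1}$. On $\mathcal A_n$,*
$$\mathbb P(\mathcal A_{n'}\mid\mathcal F_n)\le Ck\,n^{\kappa/2}\sqrt{n/n'}.$$

*Proof.* Condition on $\mathcal F_n$ and consider the Doob martingale of $\Delta_{n'}$. By (2.2), it has $O(n')$ increments of size $O(1/n)$. Hence $\sum\mathbb EX_j^4=O(n^{-2.9})$.

The pointers of the cherries created up to time $2n$ have coefficients $\beta\ge1/(8n)$. At each of them, the conditional variance of $v(x)-v(y)$ is at least $(d_n-\Delta_n^2)/2\ge d_n/4$. By (R2), $\bar V\ge cn^{-1-\kappa}$.

To bound $\operatorname{Var}V$, compare two runs $v,\tilde v$ that agree before some letter, make different choices at that letter, and make identical choices afterwards. Just after this letter they differ in at most one urn node and one stack entry. Lemma 2.3 applies to the pair of runs, viewed as functions on two copies of $X$. For $z\in\{x,y\}$, the function $|v(z)-\tilde v(z)|$ is submodular. So at every later time, the expected fraction of urn nodes that differ at $x$ or $y$ is at most $4/n$. The expected number of differing stack entries created up to time $n'$ is thus $O(n'/n)$.

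By (2.2), the conditional variance at a letter $\mathsf P$ changes by $O(n^{-2})$ times the fraction of differing urn nodes. At a letter $\mathsf G$ it changes by $O(n^{-2})$, and only if an argument differs. Therefore $\mathbb E|V-\tilde V|=O(n'/n^3)$. This bounds every increment of the Doob martingale of $V$, so
$$\operatorname{Var}V=O(n'^3/n^6)=O(n^{-2.7}).$$

The distance (3.6) is now $O(n^{-0.1})$. Hence $|\Delta_{n'}|\le2\delta_{n'}$ has probability at most $C\delta_{n'}/\sqrt{\bar V}+Cn^{-0.1}$. The lemma follows because $\sqrt{n/n'}\ge n^{-0.05}$. ∎

**Proof of Theorem 3.2.** Starting from $N$, apply $n\mapsto\lceil n^{1/1.1}\rceil$ repeatedly, for as long as the result is at least $k^{10}$. This produces $O(\log k)$ times. The smallest is $k^{O(1)}$, and the product of those below $N$ is $N^{10+o(1)}$.

If (3.3) holds and $x,y$ lie in one window, then $\mathcal A_n$ holds at all these times. By Lemma 3.4, this has probability at most
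$$e^{O(\log^2k)}N^{5\kappa+o(1)}N^{-1/2}\le N^{-1/2+6\kappa}.$$
So on the event (3.3), the sum $\sum_W|A_W|^2$ has expectation at most $|B|+|B|^2N^{-1/2+6\kappa}$. Since $6\kappa<\gamma$, Markov's inequality completes the proof. ∎

### 3.5. Isolating a point and finishing the proof of Theorem 3.3

Let $K$ be a positive semidefinite matrix indexed by $A_W$. Say that $K$ *isolates $x$ with parameters $(\rho,\Lambda)$* if there is a vector $\sigma$ with
$$\sigma(x)=1,\qquad|\sigma(y)|\le\rho\ \ (y\ne x),\qquad\sigma\sigma^{\mathsf T}\preceq\Lambda K.$$
Let $K_n$ be the covariance matrix of $(v(y))_{y\in A_W}$ under $\mu_n$. If $\sigma\sigma^{\mathsf T}\preceq\Lambda K_n$, then $\sigma=K_n\zeta$ for some $\zeta$ with $\zeta^{\mathsf T}K_n\zeta\le\Lambda$. The function $\ell(v)=\sum_y\zeta_y(v(y)-p_n(y))$ then has mean zero and second moment at most $\Lambda$, and $\mu_n(\ell\cdot v(y))=\sigma(y)$. So we must show that $K_{N^*}$ isolates every point with parameters $(N^{-1/4+3\gamma},N^\gamma)$.

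The next lemma absorbs entrywise errors.

**Lemma 3.5.** *Let $\sigma(x)=1$, let $|\sigma(y)|\le\rho$ for $y\ne x$, and let $\eta\le1/2$. If*
$$(\sigma\cdot\xi)^2\le\Lambda\,\xi^{\mathsf T}K\xi+\eta^2\|\xi\|_1^2\quad\text{for all }\xi,$$
*then $K$ isolates $x$ with parameters $(2\rho+2\eta,\,4\Lambda)$.*

*Proof.* We have $\sigma\cdot\xi\le(\Lambda\xi^{\mathsf T}K\xi)^{1/2}+\eta\|\xi\|_1$. The right side is the support function of the sum of the ellipsoid $\{\sigma':\sigma'\sigma'^{\mathsf T}\preceq\Lambda K\}$ and the cube $[-\eta,\eta]^{A_W}$. So some $\sigma'$ in the ellipsoid has $\|\sigma-\sigma'\|_\infty\le\eta$. Divide it by $\sigma'(x)\ge1/2$. ∎

We first obtain isolation with polynomial parameters, by comparing the urn with a critical branching process.

**Lemma 3.6.** *Whp, for every $W$, the matrix $K_N$ isolates every $x\in A_W$ with parameters $(\frac14k^{-q/400},\,k^2)$.*

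*Proof.* Define polynomials by $F_T(e)=e$ for a leaf and $F_T=(1+F_{T'}F_{T''})/2$ otherwise. Each is a probability generating function with mean one. For the epoch from $n=n_i$ to $n+L=n_{i+1}$, take $m=\lfloor n^{0.03}\rfloor$ and put
$$\Phi_i(e)=\frac{ne+\sum_gF_g(e)}{n+L}.$$
The sum is over the gates of the epoch. Here $F_g$ is the polynomial of the tree of $g$ if $g$ is short, and the identity otherwise. Let $F(e)=\sum_jw_je^j$ be the composition of the $\Phi_i$ from time $n_0$ to time $N$. All these maps are generating functions with mean one, so they are $1$-Lipschitz on $[0,1]$.

*The urn follows $F$.* Put $e_n=1-d_n$. Consider the number of clean gates in an epoch that separate a given pair, and the number that do not. By Hoeffding's inequality, each is within $Ln^{-0.01}$ of its conditional mean, except with probability $O(e^{-n^{0.8}})$. Whp this holds for all pairs in $X$ and all epochs.

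The expected number of gates that are not clean is $O(Ln^{-0.01})$. For $x,y\in A_W$ and a short tree $T$, (3.1) and (3.3) give $|e_T-F_T(e_n)|\le m\Delta_n^2\le n^{-0.01}$. Hence
$$e_{n_{i+1}}=\Phi_i(e_{n_i})+O(n^{-0.01}L/n).$$
Adding the errors yields
$$e_N=F(e_{n_0})+O(k^{-q/100}).\tag{3.7}$$

*The coefficients of $F$.* We have $F_T''(1)=1+(F_{T'}''(1)+F_{T''}''(1))/2$, and every gate has at most one parent in the trees. So $\sum_gF_g''(1)\le2L$ in each epoch, and
$$F''(1)=\sum_i\Phi_i''(1)\le2\log(N/n_0)\le2k.$$
Also $F_g(e)\ge e$ for all $g$, and a cherry maps $1-d$ to $1-d+d^2/2$. By (R2), each $\Phi_i$ increases $1/(1-e)$ by at least $L/(40(n+L))$. As in Kolmogorov's survival estimate, this gives $1-w_0\le C_1/k$ for a constant $C_1$.

Put $j_0=k/(2C_1)$. Since $\sum jw_j=1$, it follows that $\sum_{j>j_0}jw_j\ge1/2$. By Cauchy–Schwarz,
$$w:=\sum_{j>j_0}w_j\ge\frac1{4(2k+1)}.$$

*Passing to matrices.* Let $Q_n$ be the matrix $(\mu_n(v(x)=v(y)))_{x,y\in A_W}$. It is positive semidefinite with unit diagonal. By (3.3), the off-diagonal entries of $Q_{n_0}$ lie in $[0,1-k^{-1/2}]$.

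By (3.7), $Q_N$ equals $\sum_jw_jQ_{n_0}^{\circ j}$ up to entries $O(k^{-q/100})$, where $\circ$ denotes the entrywise product. Every term is positive semidefinite by Schur's product theorem. The term $j=0$ is $w_0\mathbf 1\mathbf 1^{\mathsf T}$. The terms with $j>j_0$ add up to $wI$, up to entries $O(e^{-c\sqrt k})$.

On the other hand, if $u$ is the center of $W$, then
$$Q_N=2K_N+\big(u^2+(1-u)^2\big)\mathbf 1\mathbf 1^{\mathsf T}$$
up to entries $O(\delta)$. By (3.2), $u^2+(1-u)^2\le w_0$ for large $k$. Therefore
$$2\,\xi^{\mathsf T}K_N\xi\ge w\|\xi\|_2^2-O(k^{-q/100})\|\xi\|_1^2\quad\text{for all }\xi.$$
Apply Lemma 3.5 to the unit vector at $x$, with $\rho=0$, $\Lambda=2/w$ and $\eta=O(k^{1/2-q/200})$. ∎

Cherries now square these parameters each time the urn doubles.

**Proof of Theorem 3.3.** Let $r$ be the least integer with $k^{2^rq/400}\ge N$, and put $N^*=2^rN$. Then $2^r\le k$ and $k^{2^r}\le N^{800/q}$.

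Let $n=2^iN$ with $0\le i<r$. Whp, for all such $n$, there are at least $n/100$ clean cherries between times $n$ and $2n$. They are independent and identically distributed. For independent $a,b$ of law $\mu_n$, the covariance matrix of $a\wedge b$ is
$$K_n\circ K_n+2K_n\circ p_np_n^{\mathsf T}\succeq K_n\circ K_n.$$
The same lower bound holds for $a\vee b$, by taking complements, and hence for a clean cherry.

By Hoeffding's inequality, whp the empirical covariances of the clean cherries differ from the true ones by at most $k/\sqrt n$, for all pairs in $X$. These cherries form at least $1/200$ of the urn at time $2n$. Consequently
$$\xi^{\mathsf T}(K_n\circ K_n)\xi\le200\,\xi^{\mathsf T}K_{2n}\xi+kN^{-1/2}\|\xi\|_1^2.$$
If $\sigma\sigma^{\mathsf T}\preceq\Lambda K_n$, Schur's theorem gives $(\sigma\circ\sigma)(\sigma\circ\sigma)^{\mathsf T}\preceq\Lambda^2K_n\circ K_n$. By Lemma 3.5, the parameters $(\rho_i,\Lambda_i)$ at time $2^iN$ may thus be taken to satisfy
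$$\rho_{i+1}=2\rho_i^2+2\Lambda_i\sqrt k\,N^{-1/4},\qquad\Lambda_{i+1}=800\Lambda_i^2,$$
provided that $\Lambda_i\sqrt k\,N^{-1/4}\le1/2$.

Start from the parameters in Lemma 3.6. For $i\le r$,
$$\Lambda_i\le(800k^2)^{2^r}\le N^{2400/q}=N^\gamma.$$
Hence $\Lambda_i\sqrt k\,N^{-1/4}\le\eta:=N^{-1/4+2\gamma}\le1/16$, and the proviso holds. It follows that $4\rho_{i+1}\le\max((4\rho_i)^2,16\eta)$. Since $(4\rho_0)^{2^r}\le1/N$, we conclude that $\rho_r\le4\eta\le N^{-1/4+3\gamma}$. These are the required parameters. ∎
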